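# The phase diagram of the Schelling ring with a minority population

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the outcome of the unperturbed one-dimensional Schelling model with swapping agents, for every intolerance $\tau$ and every minority density $\rho<1/2$. For $\tau\le1/2$ we find a new phase, in which an explicit fraction of the ring is covered by exponentially long minority runs while the rest stays mixed. At $\tau=1/2$ this fraction is $1-1/(4\rho)$ for $1/4<\rho<1/2$. For all other parameters with $\tau\le 1/2$ the process is static, and we compute the exact exponential order of the number of sites that change. For $\tau>1/2$ we prove complete segregation with no exceptional line, for fixed neighbourhood radius, and with exponentially small failure probability.

## 1. Introduction

### The model

The sites are the elements of $\mathbb Z_n$. Initially each site independently has type $\beta$ with probability $\rho$, and type $\alpha$ otherwise. Put
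$$\mathcal N(x)=[x-w,x+w],\qquad N=2w+1,\qquad T=\lceil\tau N\rceil .$$
A site $x$ is *unhappy* if fewer than $T$ sites of $\mathcal N(x)$ have its type. At each step a uniformly random pair of unhappy sites of opposite types is chosen. Their occupants swap if neither would have fewer like neighbours after the swap than before. We ignore steps at which no swap occurs.

A state is *dormant* if one of the types has no unhappy site. A *run* is a maximal interval of one type. A state is *completely segregated* if each type forms a single run.

An event holds *with high probability* (whp) if $\lim_{w\to\infty}\liminf_{n\to\infty}\mathbb P=1$. Let $C$ be the number of sites that ever change type. The process is *static* if, for every $\varepsilon>0$, whp $C\le\varepsilon n$.

### Previous results

For $\rho=\tau=1/2$, Brandt, Immorlica, Kamath and Kleinberg [1] showed that typical final runs have length polynomial in $w$. They asked what happens with unequal populations. For $\rho=1/2$, Barmpalias, Elwes and Lewis-Pye [2] proved staticity for $\tau<\kappa_0\approx0.353$, exponentially long runs for $\kappa_0<\tau<1/2$, and complete segregation for $\tau>1/2$.

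For $\rho<1/2$, the best results I know are due to the same authors [3]. For $\tau\le 1/2$ define
$$\rho_c(\tau)=\frac12\cdot\frac{(1-\tau)^{2-2\tau}}{(1/2-\tau)^{1-2\tau}}\qquad(0^0=1).$$
This function is decreasing. It satisfies $\rho_c(\kappa_0)=1/2$ and $\rho_c(1/2)=1/4$, and has a fixed point $\lambda_0\approx0.4115$. The main theorem of [3] has two parts.

* If $\tau>1/2$ and $\tau+\rho\ne1$, then whp the process reaches complete segregation.
* For $\tau\le1/2$, the process is static in several explicit subregions of $\{\rho\le\rho_c(\tau)\}$. The sufficient condition derived in the proof is $\rho<\rho_c(\tau)$.

This leaves open the region $\rho_c(\tau)<\rho<1/2$ and the line $\tau+\rho=1$. Unequal populations are also treated in [4], but for single-site dynamics that do not conserve the numbers of the two types.

### New results

Let $D(x\|p)=x\log\frac xp+(1-x)\log\frac{1-x}{1-p}$. For $0<\tau\le1/2$ and $0<\rho<1/2$, put
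$$a=2D(\tau\|1-\rho),\qquad
b=\begin{cases}2D(\tau\|\rho)&\tau<\rho,\\0&\tau\ge\rho,\end{cases}\qquad
s=\begin{cases}D(2\tau\|1-\rho)&2\tau>1-\rho,\\0&2\tau\le1-\rho.\end{cases}$$
We always have $a>b$: if $b>0$, then $a-b=2(1-2\tau)\log\frac{1-\rho}{\rho}$. Direct calculation also gives
$$D(2\tau\|1-\rho)-a=\log\big(\rho/\rho_c(\tau)\big).$$
Evaluating this identity at $\rho=1-2\tau$ (when $\tau<1/2$) shows that $\rho_c(\tau)>1-2\tau$. Hence $s-a$ has the sign of $\rho-\rho_c(\tau)$.

**Theorem 1.** Let $0<\tau\le1/2$ and $0<\rho<1/2$, and put
$$\gamma=\max\{a-s,\ \min\{b,\,a-b\}\}.$$
For every $\varepsilon>0$, whp
$$ne^{-(\gamma+\varepsilon)w}\le C\le ne^{-(\gamma-\varepsilon)w}.$$
In particular the process is static unless $\rho_c(\tau)\le\rho\le\tau$, which is exactly the case $\gamma=0$.

**Theorem 2.** Let $\rho_c(\tau)\le\rho\le\tau\le1/2$ and $\rho<1/2$. Let $r$ be the unique number in $(1-2\tau,\rho]$ with $D(2\tau\|1-r)=a$, and put
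$$\theta=\frac{\rho-r}{1-r}.$$
For every $\varepsilon\in(0,a)$, whp the final state has the following properties.

1. $(\theta\pm\varepsilon)n$ sites lie in $\beta$-runs of length between $e^{(a-\varepsilon)w}$ and $e^{(s+\varepsilon)w}$.
2. For all but $\varepsilon n$ of the other sites, the proportion of $\beta$'s in the neighbourhood is $r\pm\varepsilon$.
3. $(2\theta(1-\rho)\pm\varepsilon)n$ sites have a type different from their initial type.

The process is static if $\rho=\rho_c(\tau)$, where $\theta=0$. It is not static if $\rho>\rho_c(\tau)$.

**Theorem 3.** Fix $0<\rho<1$, $\tau\le1$ and $w$ with $\tau(2w+1)>w+1$. There is $c>0$ such that, for all large $n$, the process reaches complete segregation with probability at least $1-e^{-cn}$.

For $\rho<1/2$ the phase diagram is therefore complete:

| Parameters | Outcome |
|---|---|
| $\tau>1/2$ | complete segregation |
| $\rho_c(\tau)<\rho\le\tau\le1/2$ | segregation of a fraction $\theta$ of the ring |
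| all other cases | static |

At $\tau=1/2$ and $1/4\le\rho<1/2$, Theorem 2 gives
$$r=(1-2\rho)^2,\qquad\theta=1-\frac1{4\rho}.$$
For $\lambda_0<\tau<1/2$ the behaviour is not monotone in $\rho$. The segregated fraction leaves $0$ continuously at $\rho_c(\tau)$ and jumps back to $0$ when $\rho$ exceeds $\tau$. The exponent of the run lengths in Theorem 2 is determined here only to within the interval $[a,s]$.

**Borrowed ideas.** The permanence of long runs is from [1]. Stable intervals, their blocking property, and the growth of runs from rare unhappy sites are from [2]. The mixing index and the sliding argument in Lemma 12 appear in [3]. The edge count in Proposition 9 is of a kind familiar from threshold contagion [5].

The proofs use only standard probability. This includes the Chernoff and Hoeffding bounds, and Harris's inequality that decreasing events of independent variables are positively correlated.

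### The effect of a swap

Write $A$ and $B$ for the current sets of $\alpha$-sites and $\beta$-sites. Write $\mathcal N(X)$ for the union of the neighbourhoods of the sites of $X$. Let $\deg x$ be the number of sites of $\mathcal N(x)\setminus\{x\}$ having the type of $x$. Thus $x$ is unhappy exactly when $\deg x\le T-2$.

If $u\in A$ and $v\in B$ swap, each of the two agents gains
$$g(u,v)=2w-\deg u-\deg v-\mathbf 1[v\in\mathcal N(u)]\tag{1}$$
like neighbours. So two unhappy sites may swap exactly when $g\ge0$. The *mixing index* is the number of unlike pairs at distance at most $w$. It lies in $[0,wn]$, and a swap decreases it by $2g$.

## 2. Tools for $\tau\le1/2$

In Sections 2–4 we have $T\le w+1$, and $w$ is large. By (1), every unhappy pair has $g\ge1$. The process therefore stops in a dormant state after $K\le wn$ swaps. *Stage* $k$ is the state $(A_k,B_k)$ after $k$ swaps, and $C_k$ is the number of sites that have changed by then.

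Terms $o(1)$ tend to $0$ as $w\to\infty$. We often use the law of large numbers in the following form. For fixed $w$, the fraction of sites or blocks at which a given local event occurs converges in probability to the probability of that event as $n\to\infty$.

An interval of $w+1$ sites is *stable for* a set $X$ if it contains at least $T$ sites of $X$. It is *$\alpha$-stable* if it is stable for $A$. The $\alpha$'s in an $\alpha$-stable interval keep one another happy and never change, and likewise for $\beta$. In particular, a monochromatic interval of at least $w+1$ sites is permanent.

Call $X$ *$p$-random* if it contains each site independently with probability $p$. Stirling's formula gives
$$\begin{aligned}
\mathbb P(|X\cap\mathcal N(x)|<T)&=e^{-(2D(\tau\|p)+o(1))w}&&(p>\tau),\\
\mathbb P([x,x+w]\text{ is stable for }X)&=e^{-(D(2\tau\|p)+o(1))w}&&(p<2\tau).
\end{aligned}$$
Outside the stated ranges these probabilities are bounded away from $0$. Requiring also $x\in X$ does not affect the first estimate. So $a$, $b$ and $s$ are the exponents of initially unhappy $\alpha$'s, initially unhappy $\beta$'s and initially $\alpha$-stable intervals, respectively.

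### Two clocks

Give every site an *$\alpha$-clock* and a *$\beta$-clock*, all independent rate-one Poisson processes. Put $\sigma_0=t_0=0$. If stage $k$ is not dormant:

* let $\sigma_{k+1}$ be the first time after $\sigma_k$ at which the $\alpha$-clock of an unhappy $\alpha$ of stage $k$ rings;
* let $t_{k+1}$ be the first time after $t_k$ at which the $\beta$-clock of an unhappy $\beta$ of stage $k$ rings;
* swap these two sites.

By the strong Markov property, the unused parts of the clocks are fresh Poisson processes at each stage. So the chosen pair is uniform, and this construction gives the Schelling process.

The state *at $\alpha$-time $\sigma$* is stage $k^\alpha(\sigma)=\max\{k\le K:\sigma_k\le\sigma\}$. Define $\beta$-time and $k^\beta(t)$ in the same way. Up to $\alpha$-time $\sigma_K$, an unhappy $\alpha$ changes exactly when its $\alpha$-clock rings. If the initial state and all $\beta$-clocks are revealed in advance, the evolution in $\alpha$-time is adapted to the $\alpha$-clocks. The symmetric statements hold in $\beta$-time.

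Let $e_x=0$ for $x\in A_0$. For $x\in B_0$, let $e_x$ be the first ring of the $\beta$-clock of $x$. Put
$$\bar A_t=\{x:e_x\le t\},\qquad q_t=1-\rho e^{-t}.$$
Then $\bar A_t$ is $q_t$-random, and
$$A_k\subseteq\bar A_t\quad\text{whenever }t_k\le t.\tag{2}$$

### The zone

Let $U$ be the set of initially unhappy $\alpha$'s, and let $M=|U|$. Let $F_k$ be the set of sites that changed from $\alpha$ to $\beta$ in one of the first $k$ swaps. The *zone* is
$$Z_k=\mathcal N(U\cup F_k).$$
Write $Z(\sigma)=Z_{k^\alpha(\sigma)}$ for $\sigma\ge0$, and $Z(\sigma)=\emptyset$ for $\sigma<0$. Throughout, $\ell=2w^4$.

**Lemma 4.**

(a) Every unhappy $\alpha$ of stage $k$ lies in $Z_k$.

(b) Every site of $F_k$ is joined to $U$ by a chain of sites of $F_k$ with steps at most $w$. The set $Z_k$ is a union of at most $M$ arcs.

(c) Whp, each of $M$, $k^\alpha(\ell)$ and $\sup_\sigma|Z(\sigma)\setminus Z(\sigma-\ell)|$ is at most $ne^{-(a-o(1))w}$.

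The same statements hold with the types exchanged and $b$ in place of $a$.

*Proof.* (a) If $x\notin Z_k$, the number of $\alpha$'s in $\mathcal N(x)$ has never decreased. If $x\in A_0$, this number was at least $T$ initially. If $x$ became $\alpha$ in a swap, it was at least $N-T+1\ge T$ just before that swap.

(b) This follows from (a) by induction on $k$.

(c) Fix $w$ and put $\bar M=2\,\mathbb EM=ne^{-(a+o(1))w}$. With probability tending to $1$ as $n\to\infty$ we have $M\le\bar M$, and then $|Z_0|\le N\bar M$.

A swap enlarges the zone only if its $\alpha$ is one of the at most $2wM$ sites of the zone within distance $w$ of its complement. It then adds at most $2w$ sites. So the number of enlargements in a unit interval of $\alpha$-time is dominated by a Poisson variable of mean $2w\bar M$. It exceeds $4w\bar M$ with probability exponentially small in $n$.

Swaps occur at rate at least $1$ until the end, and $K\le wn$. So $\sigma_K\le2wn$ with probability tending to $1$. By a union bound, with probability tending to $1$ the zone grows by at most $8w^2\bar M$ in every interval $(i,i+1]$. This bounds the supremum.

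Finally, swaps occur at rate at most $|Z(\sigma)|$, which is at most $\mathrm{poly}(w)\bar M$ for $\sigma\le\ell$. A further Poisson comparison bounds $k^\alpha(\ell)$. ∎

**Lemma 5 (confinement).** Let $H_x$, $x\in\mathbb Z_n$, be the translates of an event, where $H_x$ is determined by the initial types and clocks in $[x-2w,x+2w]$. Suppose $\mathbb P(H_x)\ge e^{-(\mu+o(1))w}$ for some $\mu\ge0$.

Call stage $k$ *protected* if $\mathcal N(x)$ contains an $\alpha$-stable interval at stage $k$ whenever $H_x$ holds and $[x-2w,x+2w]\cap Z_k=\emptyset$. Then whp every protected stage $k$ satisfies
$$|Z_K\setminus Z_k|\le ne^{-(a-\mu-o(1))w}.$$

*Proof.* Let $G$ be an arc that misses $Z_k$, and that begins and ends with intervals which are $\alpha$-stable at stage $k$. We claim that no $\alpha$ in $G$ is ever unhappy.

Otherwise, consider the first stage $j>k$ with an unhappy $\alpha$ at some $x\in G$. Then $G$ misses $U\cup F_j$. If $\mathcal N(x)\subseteq G$, this contradicts Lemma 4(a). If not, $\mathcal N(x)$ contains one of the two stable intervals, so $x$ is happy. This proves the claim. Hence no site $y$ with $\mathcal N(y)\subseteq G$ belongs to $Z_K$.

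Fix $\varepsilon>0$ and let $R=\lfloor e^{(\mu+\varepsilon)w}\rfloor$. Events $H_x$ at mutual distance more than $4w$ are independent. So, for given $y$, with probability at least $1-e^{-w^2}$ the event $H_x$ holds for some $x\in[y-R,y-2w]$ and for some $x\in[y+2w,y+R]$.

If such a $y$ is at distance more than $R+2w$ from $Z_k$, the claim gives $y\notin Z_K$. By Lemma 4(b), whp
$$|Z_K\setminus Z_k|\le2M(R+2w)+2ne^{-w^2}.$$
Now apply Lemma 4(c). ∎

### Collapse

A set $X$ *collapses on* an interval $I$ (*from* $x\in I$) if, for every $y\in I$,
$$\big|(X\cap\mathcal N(y))\setminus\{z\in I:|z-x|<|y-x|\}\big|<T .$$
Put $h=\lceil w/2\rceil$ and $I_x=[x-h,x+h]$. Call $x$ a *seed* of $X$ if $X$ collapses on $I_x$ from $x$. Both properties are decreasing in $X$. Note that if $1\le d=|y-x|\le h$, then $\mathcal N(y)$ contains all $2d-1$ sites that are closer to $x$ than $y$ is.

A clock is *punctual from* $\sigma$ if it rings in $(\sigma+iw,\sigma+(i+1)w]$ for every integer $0\le i<2w^3$. This fails with probability at most $2w^3e^{-w}$.

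**Lemma 6.**

(a) Suppose $x$ is a seed of $X$, $I\supseteq I_x$, and $\mathcal N(I)$ contains no interval stable for $X$. Then $X$ collapses on $I$.

(b) Suppose $X$ collapses on $I$. If a state has $A\cap\mathcal N(I)\subseteq X$ and no unhappy $\alpha$, then $I\subseteq B$.

(c) Suppose $X$ collapses on $I$, where $w+1\le|I|\le2w^3$. Suppose also that:

* $A\cap\mathcal N(I)\subseteq X$ at all $\alpha$-times in $[\sigma,\sigma+\ell]$;
* the $\alpha$-clocks of $I$ are punctual from $\sigma$;
* either $\sigma+\ell\le\sigma_K$, or the final state has no unhappy $\alpha$.

Then $I\subseteq B$ from $\alpha$-time $\sigma+\ell$ onwards.

(d) If $X$ is $p$-random and $\tau<p<2\tau$, then $x$ is a seed of $X$ with probability at least $e^{-(2D(\tau\|p)+o(1))w}$.

Parts (b) and (c) also hold with the types exchanged.

*Proof.* (a) Let $y\in I$ with $y>x+h$. The sites $y-w,\dots,y-1$ lie in $I$ and are closer to $x$ than $y$ is. The rest of $\mathcal N(y)$ is $[y,y+w]$, which contains fewer than $T$ sites of $X$. The case $y<x-h$ is symmetric.

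(b) An $\alpha$ in $I$ closest to $x$ would be unhappy.

(c) We show by induction on $d$ that the sites of $I$ at distance less than $d$ from $x$ are $\beta$ throughout $[\sigma+dw,\sigma+\ell]$. Assume this for $d$, and let $y\in I$ be at distance $d$. During this period $\mathcal N(y)$ contains fewer than $T$ $\alpha$'s. So $y$ is unhappy while it is $\alpha$, and happy while it is $\beta$.

The clock of $y$ rings in $(\sigma+dw,\sigma+(d+1)w]$. If $y$ is still $\alpha$ at that ring, the third hypothesis shows that the process has not stopped, so $y$ changes. This completes the induction. Once $I\subseteq B$, the interval is permanent.

(d) Fix a small $\eta>0$ with $p\le3(\tau-\eta)$. The event $|X\cap\mathcal N(x)|=\lfloor(\tau-\eta)N\rfloor$ has probability $e^{-(2D(\tau-\eta\|p)+o(1))w}$. Condition on it. By Hoeffding's inequality, with and without replacement, the following hold with probability $1-o(1)$:

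* every interval $Q\subseteq\mathcal N(x)$ has $|X\cap Q|\le(\tau-\eta)|Q|+\eta w/2$;
* every interval $Q\subseteq[x-2w,x+2w]\setminus\mathcal N(x)$ has $|X\cap Q|\le p|Q|+\eta w/2$.

For $1\le d=|y-x|\le h$, the count in the definition of collapse is then at most
$$(\tau-\eta)(N-3d+1)+pd+\tfrac32\eta w\le(\tau-\eta)(N+1)+\tfrac32\eta w<T.$$
The case $y=x$ is immediate. Now let $\eta\to0$. ∎

**Lemma 7.** Fix $\varepsilon,\delta>0$. Whp, every stage $k$ with $C_k<ne^{-(b+\varepsilon)w}$ has $t_k<\delta$ and contains an unhappy $\beta$.

*Proof.* Whp there are at least $ne^{-(b+\varepsilon/2)w}$ initially unhappy $\beta$-sites $x$ with $e_x<\delta$. This number exceeds $NC_k$, so for one such $x$ no site of $\mathcal N(x)$ has changed by stage $k$. This $x$ has been an unhappy $\beta$ throughout. If $t_k\ge\delta$, it would have changed at $\beta$-time $e_x$. ∎

## 3. Proof of Theorem 1

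### Upper bound

A changed site outside $F_K$ lies in $B_0\cap A_K$. By conservation of types, $|B_0\cap A_K|=|A_0\cap B_K|\le|F_K|$. Hence
$$C\le2|F_K|\le2|Z_K|.\tag{3}$$

First let $H_x$ be the event that $[x,x+w]$ is initially $\alpha$-stable. Stage $0$ is protected, so Lemmas 4 and 5 give $|Z_K|\le ne^{-(a-s-o(1))w}$ whp. Together with $C\le n$, this proves the upper bound when $s=0$ or $b=0$.

Now let $s,b>0$, so that $\tau<\rho<1-\rho<2\tau$. Let $H_x$ be the event that $x$ is a seed of $B_0$ and the $\beta$-clocks of $I_x$ are punctual from $0$. By Lemma 6(d), $\mathbb P(H_x)\ge e^{-(b+o(1))w}$. Put $k=k^\beta(\ell)$. By Lemma 4 for both types, whp
$$|Z_k|\le N(M+k)\le ne^{-(b-o(1))w}.$$

If $t_K<\ell$, then $k=K$. Suppose instead that $t_K\ge\ell$. If $[x-2w,x+2w]$ misses $Z_k$, then $B\cap\mathcal N(I_x)\subseteq B_0$ up to stage $k$. If $H_x$ also holds, Lemma 6(c) with the types exchanged gives $I_x\subseteq A_k$. So stage $k$ is protected, and Lemma 5 gives $|Z_K\setminus Z_k|\le ne^{-(a-b-o(1))w}$.

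In both cases $|Z_K|\le ne^{-(\min\{b,a-b\}-o(1))w}$. With the first bound and (3), this proves the upper bound.

### Lower bound

Some type has no unhappy site at the end. Each initially unhappy site of that type has a changed site in its neighbourhood. Since $b<a$, whp
$$C\ge ne^{-(a+o(1))w}.\tag{4}$$
This settles the case $s=0$, where $\gamma=a$. Assume $s>0$. We have
$$\gamma=\min\big\{\max\{a-s,b\},\ a-\min\{s,b\}\big\},$$
so it suffices to prove a lower bound for $C$ with each of these two exponents.

Let $X$ be $p$-random with $\tau<p<2\tau$. Let $0<\mu<D(2\tau\|p)$ and $R=\lfloor e^{\mu w}\rfloor$. Cut the ring into *blocks* of $3R$ sites, discarding the remainder, and call the middle third of a block its *core*.

A core offers at least $R/(10w)$ independent chances for a seed $x$ with $I_x$ inside the core. With probability $1-o(1)$, the block contains no interval stable for $X$. By Harris's inequality and Lemma 6(a),(d),
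$$\mathbb P(X\text{ collapses on the core})\ge\exp\!\Big(-\big((2D(\tau\|p)-\mu)^++o(1)\big)w\Big).\tag{5}$$
Call a core *mixed* if it initially contains at least $\rho R/2$ sites of each type. This fails with probability $e^{-\Omega(R)}$, which is negligible compared with (5).

**The exponent $\max\{a-s,b\}$.** Fix $\varepsilon>0$ and take $X=\bar A_\delta$. Choose $\delta$ small and $\mu$ close to $D(2\tau\|q_\delta)$, so that
$$(2D(\tau\|q_\delta)-\mu)^+\le(a-s)^++\varepsilon/2.$$
If $C\ge ne^{-(b+\varepsilon)w}$, we are done. Otherwise Lemma 7 shows that $t_K<\delta$ and that the final state has an unhappy $\beta$. Being dormant, it has no unhappy $\alpha$.

By (2) and Lemma 6(b), every core on which $X$ collapses ends entirely $\beta$. Counting the mixed ones with (5) gives $C\ge ne^{-((a-s)^++\varepsilon)w}$, which suffices.

**The exponent $a-\min\{s,b\}$.** By (4) we may assume $b>0$. Fix $0<\mu<\min\{s,b\}$. Let $\chi$ be either type, and let $X$ be its initial set of sites. Then (5) applies, because $\tau<\rho<1-\rho<2\tau$ and $D(2\tau\|\rho)\ge s$.

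Call a block *$\chi$-good* if:

* its core is mixed and $X$ collapses on it;
* each site of the block initially has at least $T$ sites outside $X$ in its neighbourhood.

The second condition is decreasing in $X$ and has probability $1-o(1)$, since $\mu<b<a$. By (5) and Harris's inequality, a block is $\chi$-good with probability at least $e^{-(a-\mu+o(1))w}$. So whp at least such a fraction of the blocks is $\chi$-good, for both choices of $\chi$.

Now let $\chi$ be a type with no unhappy site at the end, and consider a $\chi$-good block.

* If no site within distance $w$ of the core ever changes to $\chi$, Lemma 6(b) shows that the core ends with no site of type $\chi$.
* Otherwise, Lemma 4(b) gives a chain of changed sites, with steps at most $w$, from such a site to an initially unhappy site of the other type. That site lies outside the block.

In either case the block contains at least $R/(2w)$ changed sites. Hence whp $C\ge ne^{-(a-\mu+o(1))w}$. Let $\mu\to\min\{s,b\}$. ∎

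## 4. Proof of Theorem 2

Now $\rho\le\tau$, $b=0$, $s\ge a$ and $\tau<1-\rho<2\tau$. Define $t_*\ge0$ by $\rho e^{-t_*}=r$. While $q_t<2\tau$, the function $D(2\tau\|q_t)$ is strictly decreasing in $t$, and it equals $a$ at $t_*$.

We shall show that the zone is almost entirely $\beta$, and that outside the zone the minority is thinned to density $\rho e^{-t}$. We then show that the process stops when thinning has made $\alpha$-stable intervals as common as seeds, which happens at $\beta$-time $t_*$.

### Thinning

Partition the ring into intervals of between $w^3$ and $2w^3$ sites, called *cells*. Call a site *low* if its neighbourhood contains fewer than $T$ $\beta$'s. A low site stays low as long as it is outside the zone. Put $L=\lfloor w^{0.9}\rfloor$.

The following lemma is immediate for $\rho<\tau$. Its purpose is to include the line $\rho=\tau$.

**Lemma 8.**

(a) There is $c>0$ such that all sites of a given interval of $L$ sites are initially low with probability at least $c$.

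(b) Fix $\delta>0$ and a cell $J$. There is an event of probability $1-o(1)$, determined by the initial types and $\beta$-clocks in $\mathcal N(J)$, on which the following holds. If $\delta\le t\le t_K$ and $J$ misses the zone at $\beta$-time $t$, then all sites of $J$ are low at all $\beta$-times in $[\delta,t]$.

*Proof.* (a) By the central limit theorem, the first site has at most $\rho N-\sqrt w$ $\beta$'s in its neighbourhood with probability bounded below. By Hoeffding's inequality, with probability $1-o(1)$ the corresponding counts at all the other sites differ from this one by less than $\sqrt w$. Finally, $\rho N\le T$.

(b) By (a), independence at distance, and Chernoff bounds, the following hold with probability $1-o(1)$.

* Every site of $J$ is within distance $w^{1.1}$ of an initially low interval of $L$ sites contained in $J$.
* $|B_0\cap\mathcal N(y)|<T+w^{0.6}$ for every $y\in J$.
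* For every interval $Q\subseteq J$ of $L$ sites and every integer $0\le i\le3w^{0.1}$, at least $w^{0.6}$ sites $x\in Q$ have $e_x\in(iw^{-0.2},(i+1)w^{-0.2}]$. (The expected number is of order $w^{0.7}$.)

Suppose such an interval $Q$ is low at $\beta$-time $iw^{-0.2}$. By $\beta$-time $(i+1)w^{-0.2}$, at least $w^{0.6}$ of its initial $\beta$'s have become $\alpha$. No site of $\mathcal N(J)$ has changed to $\beta$. So every $y\in J$ with $Q\subseteq\mathcal N(y)$ is then low.

Thus in each round a low interval extends by at least $w/2$ in both directions, up to the ends of $J$. After $\lfloor3w^{0.1}\rfloor$ rounds all of $J$ is low. These rounds take $\beta$-time at most $3w^{-0.1}<\delta$. ∎

### The state at a given $\beta$-time

**Proposition 9.** Fix $\varepsilon>0$ and $\bar t>0$ with $q_{\bar t}<2\tau$. Whp the following holds for all $t\le\min\{\bar t,t_K\}$, where $k=k^\beta(t)$. At stage $k$, all but $\varepsilon n$ sites lie in cells of one of two kinds.

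* *Dilute:* $J\cap Z_k=\emptyset$, and every neighbourhood contained in $J$ has $\beta$-proportion $\rho e^{-t}\pm\varepsilon$.
* *Solid:* $J\subseteq Z_k$, and all sites of $J$ are $\beta$, except possibly $w$ sites at each end.

Moreover, stage $k$ contains an unhappy $\beta$, and
$$\frac{|Z_k|}n=1-\frac{1-\rho}{q_t}\pm\varepsilon.\tag{6}$$

*Proof.* We may assume that $\varepsilon$ is small. Choose
$$0<\eta<\min\Big\{\varepsilon,\ \frac{1-\rho-\tau}{50},\ \frac{2\tau-q_{\bar t}}3\Big\},\qquad\delta=\frac\eta{10}.$$

**Step 1: cells outside the zone.** Let $Y_j$ be the set of sites whose $\beta$-clock rings in $(j\delta,(j+1)\delta]$. Call a cell $J$ *regular* if:

* the event of Lemma 8(b) holds;
* $J$ contains an initially unhappy $\beta$-site $x$ with $e_x>\bar t$;
* for every integer $0\le j\le\bar t/\delta$ and every interval $Q\subseteq J$ of at most $N$ sites,
$$|\bar A_{j\delta}\cap Q|=q_{j\delta}|Q|\pm\delta w,\qquad|Y_j\cap Q|\le3\delta w.$$

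A cell is regular with probability $1-o(1)$. So whp the irregular cells cover $o(1)n$ sites.

Suppose a regular cell $J$ misses the zone at a $\beta$-time $t\le\min\{\bar t,t_K\}$. By (2) and Lemma 8(b), the sets $A\cap J$ and $\bar A_t\cap J$ then differ only inside $Y_0$. Comparing $t$ with $\lfloor t/\delta\rfloor\delta$, we get
$$|A\cap Q|=q_t|Q|\pm\eta w\quad\text{for all intervals }Q\subseteq J\text{ with }|Q|\le N.\tag{7}$$
In particular, $J$ is dilute.

**Step 2: exceptional cells.** Let $\sigma(J)$ be the first $\alpha$-time at which the zone contains $J$. This is a stopping time. Call $J$ *slow* if $\sigma(J)<\infty$ and some $\alpha$-clock of $J$ is not punctual from $\sigma(J)$. A cell is slow with probability at most $4w^6e^{-w}$. By Markov's inequality, whp the slow cells cover $o(1)n$ sites.

Given $t$, put $k_j=k^\beta(\min\{j\delta,t\})$ for $0\le j\le\lceil\bar t/\delta\rceil$. Call $J$ *late* if, for some $j$, it meets $Z_{k_j}$ but is not contained in $Z(\sigma_{k_j}-\ell)$.

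Such a cell either meets $Z(\sigma_{k_j})\setminus Z(\sigma_{k_j}-\ell)$, or contains an endpoint of one of the at most $M$ arcs of $Z(\sigma_{k_j}-\ell)$. By Lemma 4(c), whp the late cells cover $o(1)n$ sites, uniformly in $t$. Note that every cell meeting $Z_0$ is late.

**Step 3: the remaining cells are solid.** Let $J$ meet $Z_k$, and suppose it is regular, not slow and not late. Choose $j$ such that $J$ misses $Z_{k_j}$ and meets $Z_{k_{j+1}}$. Then $j\delta<t$, and
$$\sigma_{k_j}<\sigma(J)\le\sigma_{k_{j+1}}-\ell .$$
Put $q=q_{j\delta}$ and $m=(q-\tau)N$, so that $\eta w\le m/100$. Let $F=F_{k^\alpha(\sigma(J))}$. Let $J'$ and $J''$ be $J$ with $w$ and $2w$ sites, respectively, removed from each end.

Since $\mathcal N(J)$ misses $U$ and $J\subseteq Z(\sigma(J))$, the neighbourhood of every site of $J$ meets $F$. So $P=F\cap J''$ has at least $w^2/3$ elements.

Let $x\in P$. By (7), $\mathcal N(x)$ contained at least $qN-\eta w$ $\alpha$'s at stage $k_j$. It contained fewer than $\tau N$ just before $x$ entered $F$. So at least $m-\eta w\ge0.99m$ sites of $\mathcal N(x)$ entered $F$ before $x$ did.

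For all but $2w$ sites $x\in P$, these earlier sites all lie in $P$. Hence $P$ contains at least $0.99m(|P|-2w)$ unordered pairs at distance at most $w$. Each pair has two endpoints, so for large $w$ some $x\in P$ satisfies
$$|F\cap\mathcal N(x)|\ge1.9m.\tag{8}$$

Put $X=(A_{k_j}\setminus F)\cup Y_j$. Every change from $\beta$ to $\alpha$ between stages $k_j$ and $k_{j+1}$ occurs in $Y_j$. Also $F_{k_j}$ misses $J$. It follows that $F\cap J\subseteq A_{k_j}\cup Y_j$, and that $A\cap J\subseteq X$ at all $\alpha$-times in $[\sigma(J),\sigma(J)+\ell]$. From (7) and (8) we obtain
$$|X\cap Q|\le q|Q|+2\eta w\quad\text{for all intervals }Q\subseteq J\text{ with }|Q|\le N,\tag{9}$$
$$|X\cap\mathcal N(x)|\le qN-1.9m+3\eta w\le\tau N-0.87m.\tag{10}$$

We check that $x$ is a seed of $X$. Let $d=|y-x|\le h$.

* If $qd\le0.7m$, apply (9) to $\mathcal N(y)\setminus\mathcal N(x)$ and add (10). This gives $|X\cap\mathcal N(y)|\le\tau N-0.87m+0.72m<T$.
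* If $qd>0.7m$, delete from $\mathcal N(y)$ the $2d-1$ sites closer to $x$. By (9), the remaining two intervals contain at most $q(N-2d+1)+4\eta w\le\tau N-0.36m+1<T$ sites of $X$.

By (9) and $q<2\tau-3\eta$, no interval in $J$ is stable for $X$. So $X$ collapses on $J'$, by Lemma 6(a). Lemma 6(c) now shows that $J'\subseteq B$ from stage $k_{j+1}$ onwards. Thus $J$ is solid.

**Step 4: conservation.** The number of $\alpha$'s is constant, and whp equals $(1-\rho+o(1))n$. Counting them in the dilute and solid cells gives
$$(1-|Z_k|/n)\,q_t=1-\rho+O(\varepsilon).$$
Replacing $\varepsilon$ by a smaller constant yields (6). It follows that some regular cell misses $Z_k$. The site in the second regularity condition for that cell is still an unhappy $\beta$. ∎

### The stopping time

**Lemma 10.** For every $\varepsilon>0$, whp $|t_K-t_*|<\varepsilon$.

*Proof.* **Upper bound.** Take any $t_*<t_+<\bar t$ with $q_{\bar t}<2\tau$. Let $H_x$ be the event that $[x,x+w]$ is stable for $\bar A_{t_+}$ and all its sites are initially low.

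These conditions are decreasing in the independent variables $e_y$. Cover $[x,x+w]$ by $O(w^{0.1})$ intervals of $L$ sites. Lemma 8(a) and Harris's inequality give
$$\mathbb P(H_x)\ge e^{-(\mu+o(1))w},\qquad\mu=D(2\tau\|q_{t_+})<a .$$

Suppose $t_K\ge\bar t$, and put $k=k^\beta(t_+)$. If $H_x$ holds and $[x,x+w]$ misses $Z_k$, then $A_k$ agrees with $\bar A_{t_+}$ on this interval. So stage $k$ is protected, and Lemma 5 gives $|Z_K\setminus Z_k|=o(1)n$.

On the other hand, (6) shows that the zone grows by a fixed positive fraction of $n$ between $\beta$-times $t_+$ and $\bar t$. This is a contradiction. Hence whp $t_K<\bar t$.

**Lower bound.** We may assume $t_*>0$. Take any $0<t_-<t_*$. Choose $\mu$ and a small $\delta>0$ with
$$2D(\tau\|q_\delta)<\mu<D(2\tau\|q_{t_-}),$$
and put $R=\lfloor e^{\mu w}\rfloor$. Suppose $t_K\le t_-$. By Proposition 9 the final state has an unhappy $\beta$, so it has no unhappy $\alpha$.

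By Lemma 4(c) and Lemma 7, the stage $k=k^\alpha(\ell)$ has $t_k<\delta$. Thus $A\subseteq\bar A_\delta$ at all $\alpha$-times in $[0,\ell]$. Call $x$ *successful* if it is a seed of $\bar A_\delta$ and the $\alpha$-clocks of $I_x$ are punctual from $0$. By Lemma 6(c), $I_x\subseteq B_K$ for every successful $x$.

By Lemma 6(d) and the choice of $\mu$, whp all but $o(1)n$ sites $y$ have both of the following properties:

* $[y-R,y]$ contains a successful site $x$;
* no interval stable for $\bar A_{t_-}$ starts in $[y-R,y]$.

Every such $y$ is $\beta$ at the end. Otherwise, let $z\le y$ be the first $\alpha$ to the right of $x$. It is happy, and the $w$ sites on its left are $\beta$. So $[z,z+w]$ is $\alpha$-stable, and by (2) it is stable for $\bar A_{t_-}$, contrary to the second property.

Thus $|B_K|=(1-o(1))n$, which contradicts conservation of types. Hence whp $t_K>t_-$. ∎

### Completion of the proof

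Choose $\bar t>t_*$ close to $t_*$, and apply Proposition 9 at $t=t_K$ with a sufficiently small error parameter. We have $1-(1-\rho)/q_{t_*}=\theta$. By Lemma 10, up to arbitrarily small errors, solid cells cover a fraction $\theta$ of the ring and dilute cells of $\beta$-density $r$ cover the rest.

It remains to bound the run lengths. The final state has no unhappy $\alpha$. So, as in the proof of Lemma 10, each $\beta$-run of at least $w+1$ sites is followed immediately by an interval stable for $\bar A_{\bar t}$. For $\bar t$ close enough to $t_*$, whp there are at most $ne^{-(a-\varepsilon/2)w}$ such intervals. Hence the $\beta$-runs with length between $w+1$ and $e^{(a-\varepsilon)w}$ cover $o(1)n$ sites.

No $\beta$-run contains an initially $\alpha$-stable interval. Whp all but $o(1)n$ sites have such an interval within distance $e^{(s+\varepsilon/2)w}$ on each side. So the $\beta$-runs longer than $e^{(s+\varepsilon)w}$ also cover $o(1)n$ sites. This proves items 1 and 2.

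The number of sites whose final and initial types differ is $2|A_0\cap B_K|$. The set $A_0\cap B_K$ lies in $Z_K$, and contains the initial $\alpha$'s of every solid cell apart from those at its ends. Whp all but $o(1)n$ sites lie in cells of initial $\alpha$-density $1-\rho+o(1)$. This proves item 3.

If $\theta>0$, item 3 shows that the process is not static. If $\theta=0$, then (3) and (6) show that it is static. ∎

## 5. Proof of Theorem 3

Here $w$ is fixed and $T\ge w+2$. Constants may depend on $w$, $\tau$ and $\rho$. Every site of degree at most $w$ is unhappy. If $x$ and $x+1$ have different types, then
$$\deg x+\deg(x+1)\le2w.\tag{11}$$
Indeed, each of their $2w-2$ common neighbours contributes exactly $1$, and each of the two sites has only one further neighbour that can contribute.

With probability $1-e^{-\Omega(n)}$, the initial state has at least half the expected number of sites of each type, and has $\Omega(n)$ disjoint monochromatic intervals of $w+1$ sites of each type. Fix such an initial state.

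**Lemma 11.** The probability of ever reaching a dormant state is $e^{-\Omega(n)}$.

*Proof.* By symmetry, it suffices to bound the probability of reaching a state with no unhappy $\alpha$.

**Certificates.** A *certificate* is a set $S$ of at most $3w+1$ sites such that every state with $S\subseteq B$ and $A\ne\emptyset$ has an unhappy $\alpha$. It is *intact* if currently $S\subseteq B$. Every interval of $w+1$ sites is a certificate, because the next $\alpha$ to its right has degree at most $w$.

Call a $\beta$ *eager* if its degree is at most $2w+1-T$. We claim that if $x\in B$ and $I=[x,x+w]$ contains no eager $\beta$, then $S=B\cap\mathcal N(I)$ is a certificate.

To see this, convert the $\alpha$'s of $I$ to $\beta$ one at a time, from left to right. Conversions only increase the degrees of existing $\beta$'s. Inductively, each $\alpha$ has a non-eager $\beta$ immediately on its left when its turn comes. By (11) its degree is at most $T-2$. So it is unhappy, and after conversion it is a non-eager $\beta$.

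Now take any state $(A',B')$ with $S\subseteq B'$ and $A'\ne\emptyset$. If $I\subseteq B'$, we are done. Otherwise let $y$ be the leftmost site of $A'\cap I$. Within $\mathcal N(y)$, the set $B'$ contains all the $\beta$'s that were present when the turn of $y$ came. So $y$ is unhappy. This proves the claim.

**Active states.** Put $\varphi=\rho/(4(w+1))$. Call a state *active* if it has at least $\varphi n$ eager $\beta$'s. In an inactive state, at least $\rho n/2-(w+1)\varphi n=\rho n/4$ sites $x$ satisfy the hypothesis of the claim. So an inactive state has $\Omega(n)$ disjoint intact certificates, and in particular has an unhappy $\alpha$.

A *spell* is a maximal sequence of consecutive active stages. One swap breaks at most one of a family of disjoint certificates. Hence every spell, including one starting at stage $0$, begins with at least $c_1n$ disjoint intact certificates, for some constant $c_1>0$.

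An eager $\beta$ is unhappy. By (1), it has $g\ge1$ with every unhappy $\alpha$ outside its neighbourhood. So in an active state each unhappy $\alpha$ has at least $\varphi n/2$ partners with $g\ge1$, and at most $n$ partners in all. In an active state with an unhappy $\alpha$, the next swap therefore:

1. reduces the mixing index by at least $2$ with probability at least $\varphi/2$;
2. involves any given $\beta$-site with probability at most $2/(\varphi n)$.

**One spell.** Condition on the start of a spell. By property 1 and a Chernoff bound, the spell contains more than $\lceil4wn/\varphi\rceil$ swaps with probability $e^{-\Omega(n)}$.

Put $\nu=2(3w+1)/\varphi$, and assume, as we may, that $c_1\nu\le1$. Follow $\lfloor c_1n\rfloor$ disjoint intact certificates. While $j$ of them are unbroken, the next swap breaks one with probability at most $j\nu/n$, by property 2.

So the number of unbroken certificates stochastically dominates the number of empty bins among $\lfloor c_1n\rfloor$, when each swap throws an independent ball that lands in each bin with probability $\nu/n$. After $\lceil4wn/\varphi\rceil$ balls, the expected number of empty bins is $\Omega(n)$. By the bounded differences inequality, no bin is empty with probability $e^{-\Omega(n)}$. Hence a given spell reaches a state with no unhappy $\alpha$ with conditional probability $e^{-\Omega(n)}$.

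**All spells.** By property 1, the expected total number of swaps made from active states is at most $wn/\varphi$. So the expected number of spells is at most $1+wn/\varphi$. Summing over spells, using the strong Markov property, proves the lemma. ∎

**Lemma 12.** For large $n$, every closed communicating class that is accessible from the initial state and contains no dormant state contains a completely segregated state.

*Proof.* The mixing index is constant on the class, so every legal swap in it has $g=0$. In each state of the class, a site of minimum degree within its type is unhappy.

Choose a state of the class with an $\alpha$-run $[x,y]$ that is as long as possible. Suppose, for a contradiction, that some $\alpha$ lies outside this run.

**Case 1: the run has at most $2w$ sites.** Then there are $\Omega(n)$ runs. Let $u^*$ and $v^*$ be an $\alpha$ and a $\beta$ of minimum degree. Choose adjacent sites $u\in A$ and $v\in B$, both at distance more than $w$ from $u^*$, $v^*$ and $[x,y+1]$.

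By (11), one of $u,v$ is unhappy. Suppose $v$ is. Then
$$g(u^*,v)=2w-\deg u^*-\deg v\ge\deg u-\deg u^*\ge0.$$
So this swap is legal, and equality holds throughout. Thus $\deg u=\deg u^*$, the site $u$ is unhappy, and $\deg u+\deg v=2w$. Symmetrically, if $u$ is unhappy then so is $v$. So all these conclusions hold in either case.

By (11),
$$\deg(y+1)\le2w-\deg y\le2w-\deg u=\deg v.$$
Hence $y+1$ is unhappy and $g(u,y+1)\ge0$. Swapping $u$ and $y+1$ lengthens the run, a contradiction.

**Case 2: the run has at least $2w+1$ sites.** By reflection, assume $\deg x\le\deg y$. A site $z$ of the run has $\deg z\ge\deg x$ if $z+w\le y$, and $\deg z\ge\deg y$ if $z-w\ge x$. So $x$ has the least degree in the run. The $\beta$-sites $x-1$ and $y+1$ have degree at most $w$, so they are unhappy. Their neighbourhoods are disjoint.

Suppose an $\alpha$ of minimum degree lies outside the run. It is outside the neighbourhood of one of $x-1$ and $y+1$. By (1) and (11) it can swap with that site. This lengthens the run, a contradiction.

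So $x$ has minimum degree and is unhappy. Also $g(x,y+1)\ge\deg y-\deg x\ge0$. Swap $x$ and $y+1$. By maximality the new run is exactly $[x+1,y+1]$, and the new degrees satisfy
$$\deg'(x+1)\le\deg x\le\deg y\le\deg'(y+1).$$
We can therefore repeat the argument, each time sliding the run one step to the right and leaving the other $\alpha$'s in place. Eventually the run meets another $\alpha$, contradicting maximality. ∎

Regard states with no legal swap as absorbing. A finite Markov chain almost surely enters a closed communicating class and then visits every state in it. By Lemma 11, with probability $1-e^{-\Omega(n)}$ this class contains no dormant state. By Lemma 12 it then contains a completely segregated state. This proves Theorem 3. ∎

The condition on $w$ in Theorem 3 is sharp. If $\tau(2w+1)\le w+1$, then monochromatic intervals of $w+1$ sites are permanent. With probability tending to $1$ as $n\to\infty$, the initial state contains four such intervals of alternating types, and complete segregation is then impossible.
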